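\documentclass[10pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\FF}{\mathscr F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

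\title{Compressible Navier--Stokes equations driven by\\ a Landau--Lifshitz random stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional barotropic Navier--Stokes equations with additive noise in the momentum balance. The main example is the Landau--Lifshitz random stress with a positive correlation length. Such a noise does not vanish with the density and lies outside the existing theory of martingale solutions. If the pressure behaves like $-\rho^{-\alpha}$ near vacuum with $\alpha\ge1$, and like $\rho^\gamma$ at infinity with $\gamma>3/2$, we construct a global dissipative martingale solution for every datum of finite energy. Under an explicit condition on $\alpha$ and $\gamma$ we also construct stationary solutions. A singular pressure is necessary for such a theory. If $\alpha<1/2$, some smooth data of finite energy have no dissipative solution. For the isentropic law, a generic initial density has no finite energy solution on any time interval.
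\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the system
\begin{align}
 &d\rho+\dv(\rho u)\,dt=0, \label{eq:mass}\\
 &d(\rho u)+\big[\dv(\rho u\otimes u)+\nabla p(\rho)\big]dt
   =\dv\SSS(\nabla u)\,dt+\sum_{k\ge1}g_k(x)\,dW_k, \label{eq:mom}\\
 &(\rho,\rho u)(0)=(\rho_0,m_0) \label{eq:data}
\end{align}
on the torus $\TT=(\RR/\mathbb Z)^3$. The unknowns are the density $\rho$ and the velocity $u$. The viscous stress is
\[
 \SSS(\nabla u)=\mu\Big(\nabla u+(\nabla u)^T-\frac23\dv u\,\mathbb I\Big)+\lambda\dv u\,\mathbb I,
 \qquad \mu>0,\quad\lambda\ge0 .
\]
The $W_k$ are independent real Brownian motions. The vector fields $g_k$ do not depend on the solution, and we always assume that
\begin{equation}\label{eq:Q}
 Q:=\sum_{k\ge1}|g_k|^2\in L^\infty(\TT).
\end{equation}
Thus $\sum_kg_kW_k$ is a Wiener process with values in $L^2(\TT)$. The pressure satisfies
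\begin{equation}\label{eq:p}
 p\in C^3(0,\infty),\qquad p'>0,\qquad
 \lim_{z\to\infty}z^{1-\gamma}p'(z)\in(0,\infty)\quad\text{for some }\gamma>\tfrac32 .
\end{equation}
We also assume that $p$ has a \emph{cold exponent} $\alpha\ge0$. For $\alpha>0$ this means that $z^{1+\alpha}p'(z)$ has a positive finite limit as $z\to0$. For $\alpha=0$ it means that $p\in C^1[0,\infty)$. The isentropic law $az^\gamma$ has cold exponent $0$, and $az^\gamma-bz^{-\alpha}$ with $a,b>0$ has cold exponent $\alpha$. For any $\alpha$ and any $z_*>0$ there is an admissible pressure that equals $az^\gamma$ on $[z_*,\infty)$.

\subsection{Motivation and previous results}
Landau and Lifshitz \cite{LL57} model thermal fluctuations by adding a Gaussian white noise to the viscous stress. At constant temperature and viscosity its covariance is constant. If it is mollified in space at a fixed correlation length and expanded in Fourier modes, one obtains \eqref{eq:mom} with smooth $g_k$ of mean zero and with $Q$ a positive constant. Compressible fluctuating hydrodynamics is widely used in computation, see for example \cite{BGW07} and, for the isothermal system, \cite{GGEKK26}.

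For incompressible fluids, additive noise is the classical case. Martingale and stationary solutions are constructed in \cite{FG95}. Landau--Lifshitz noise is studied in \cite{GHW23}, and the incompressible heat-conducting system was recently treated in \cite{GSW26}.

For compressible fluids, the deterministic theory is due to Lions \cite{Lio98} and, for $\gamma>3/2$, to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP01}. A recent preprint \cite{LZ26} reaches $\gamma>9/8$ in $\RR^3$. Random forces of the form $\rho\,dw$ were treated path by path in \cite{FMN13}. Martingale solutions for forces $\sum_kG_k(x,\rho,\rho u)\,dW_k$ were constructed by Breit and Hofmanov\'a \cite{BH16} and by Smith \cite{Smi17}. This theory was developed further in \cite{BFH17,BFH18}, and stationary solutions were found in \cite{BFHM19}.

All these stochastic results require the noise to vanish on the vacuum, typically through the bound $|G_k|\le c_k(\rho+|\rho u|)$. The reason is that noise supplies kinetic energy at the rate $\frac12\int\sum_k|G_k|^2/\rho\,dx$. For \eqref{eq:mom} this rate is $\frac12\int Q/\rho\,dx$, and the Lions--Feireisl theory gives no bound on $1/\rho$. To our knowledge, no global existence theorem with large data has been available for \eqref{eq:mass}--\eqref{eq:data} in more than one dimension, for any pressure law.

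We ask whether the finite energy theory extends to additive noise. We prove that it does not for the isentropic law, and that it does when $\alpha\ge1$. Pressures that are singular at vacuum were used by Bresch and Desjardins \cite{BD07} for deterministic fluids with degenerate viscosity, see also \cite{BDZ15}, and by {\L}asica \cite{Las14} for steady flows. They describe a medium that resists tension.

\subsection{Notation}
Integrals without a domain are taken over $\TT$. We write $(f,g)=\int f\cdot g\,dx$, $\bar f=\int f\,dx$ and $\|f\|_r=\|f\|_{L^r(\TT)}$. The space $L^a(0,T;L^b(\TT))$ is denoted by $L^a_tL^b_x$, and $C_w$ stands for weak continuity in time. We write $f\simeq g$ if $C^{-1}f\le g\le Cf$. We put
\[
 m=\rho u,\qquad q=\frac{2\gamma}{\gamma+1}\in\Big(\frac65,2\Big),\qquad
 \eta=\lambda+\frac43\mu,\qquad w(z)=z^\gamma+z^{-\alpha}.
\]
The pressure potential is the nonnegative convex function
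\begin{equation}\label{eq:P}
 P(z)=\int_1^z\Big(\frac zs-1\Big)p'(s)\,ds .
\end{equation}
It satisfies $zP''=p'$ and $1+P\simeq w$, and we have $|p|\le Cw$. The energy, the dissipation and the energy supply are
\[
 \cE=\int\Big(\frac{|m|^2}{2\rho}+P(\rho)\Big)dx,\qquad
 \cD=\int\SSS(\nabla u):\nabla u\,dx,\qquad
 \cI=\frac12\int\frac Q\rho\,dx,
\]
with $0/0=0$ and $c/0=\infty$ for $c>0$. The energy of the deterministic datum $(\rho_0,m_0)$, where $\rho_0\ge0$, is denoted by $\cE_0$.

\subsection{Weak formulation and main result}
Since the noise is additive, the equations make sense for a single path.

\begin{definition}\label{def:path}
Let $B\in C([0,T];L^2)$. A pair $(\rho,u)$ is a \emph{finite energy solution driven by $B$} if:
\begin{itemize}
\item[(a)] $0\le\rho\in C_w([0,T];L^\gamma)$, $u\in L^2(0,T;H^1)$, the momentum $m=\rho u$ has a representative in $C_w([0,T];L^q)$, and $\sup_{t\le T}\cE(t)<\infty$;
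\item[(b)] for every $b\in C^1[0,\infty)$ that is affine for large arguments, every smooth function $\psi$ on $\TT$ and every $t\le T$,
\begin{equation}\label{eq:ren}
 \big[(b(\rho),\psi)\big]_0^t=\int_0^t\Big[(b(\rho)u,\nabla\psi)
 +\big((b(\rho)-\rho b'(\rho))\dv u,\psi\big)\Big]ds;
\end{equation}
\item[(c)] for every smooth vector field $\varphi$ on $\TT$ and every $t\le T$,
\begin{equation}\label{eq:weakmom}
 \big[(m-B,\varphi)\big]_0^t=\int_0^t\Big[\big(m\otimes u-\SSS(\nabla u),\nabla\varphi\big)
 +(p(\rho),\dv\varphi)\Big]ds .
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}\label{def:mart}
A \emph{weak martingale solution} on $[0,T]$ consists of:
\begin{itemize}
\item[(1)] a stochastic basis $(\Omega,\FF,(\FF_t),\PP)$ satisfying the usual conditions;
\item[(2)] a sequence $W=(W_k)$ of independent $(\FF_t)$-Brownian motions;
\item[(3)] a pair $(\rho,u)$, with $\rho$ and $m$ adapted and $u$ progressively measurable, that is almost surely a finite energy solution driven by $B=\sum_kg_kW_k$.
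\end{itemize}
It is \emph{dissipative} if, almost surely, $\cI\in L^1(0,T)$ and
\begin{equation}\label{eq:EI}
 -\int_0^T\phi'\cE\,dt+\int_0^T\phi\,\cD\,dt\le\phi(0)\cE(0)+\int_0^T\phi\,\cI\,dt+\int_0^T\phi\,d\cM
\end{equation}
for all $0\le\phi\in C_c^\infty([0,T))$, where $\cM(t)=\sum_k\int_0^t(g_k,u)\,dW_k$. A solution on $[0,\infty)$ is one whose restriction to each $[0,T]$ is a solution.
\end{definition}

The energy is weakly lower semicontinuous. Hence \eqref{eq:EI} gives, almost surely,
\begin{equation}\label{eq:EIst}
 \cE(t)+\int_s^t\cD\le\cE(s)+\int_s^t\cI+\cM(t)-\cM(s)
\end{equation}
for $s=0$ and for almost every $s>0$, and for all $t\ge s$. We can now state the existence theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:Q}, \eqref{eq:p} and $\alpha\ge1$. For every datum with $\cE_0<\infty$, problem \eqref{eq:mass}--\eqref{eq:data} has a dissipative martingale solution on $[0,\infty)$. Every dissipative martingale solution of this problem satisfies
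\begin{equation}\label{eq:moments}
 \EE\Big[\Big(\sup_{t\le T}\cE(t)+\int_0^T\cD\,dt\Big)^r\Big]\le C\,(1+\cE_0)^r,\qquad 1\le r<\infty,
\end{equation}
where $C$ depends only on $r$, $T$, $p$ and $\|Q\|_\infty$.
\end{theorem}

No smallness is assumed. Since $P(0)=\infty$, almost surely the vacuum set has measure zero at every time. For a spatially homogeneous noise $Q$ is constant, so \eqref{eq:Q} says only that the covariance is of trace class in $L^2$.

There are three points in the proof. First, the pressure and the noise must be regularized together, so that the approximate energy controls the approximate supply uniformly. Second, the energy bound does not prevent the negative pressure, or the supply $Q/\rho$ when $\alpha=1$, from concentrating. We exclude this with a test function that is singular at vacuum. Third, the approximate noise converges in $C([0,T];L^2)$ before anything is known about compactness of the density. The effective viscous flux argument of \cite{Lio98,FNP01,Fei01} can therefore be run on each path, in the spirit of \cite{FMN13}.

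\subsection{Necessity of a singular pressure}

\begin{theorem}\label{thm:neg}
Assume \eqref{eq:Q} and \eqref{eq:p}, and let $\alpha\ge0$ and $T>0$.
\begin{itemize}
\item[(i)] If $Q$ is bounded below by a positive constant and $\int\rho_0^{-1/2}dx=\infty$, then \eqref{eq:mass}--\eqref{eq:data} has no dissipative martingale solution on $[0,T]$.
\item[(ii)] Suppose that some $g_k$ is continuous and nonzero at a point $x_0$, and that
\begin{equation}\label{eq:flat}
 \liminf_{r\to0}\,r^{-28}\int_{|x-x_0|<r}\rho_0\,dx=0 .
\end{equation}
Then \eqref{eq:mass}--\eqref{eq:data} has no weak martingale solution on $[0,T]$, dissipative or not.
\item[(iii)] If $\alpha<1$, then for the noise with the single mode $g_1=(\sin2\pi x_2,0,0)$ there is no constant $C$ such that \eqref{eq:moments} holds with $r=1$ for all dissipative martingale solutions.
\end{itemize}
\end{theorem}

Let $s(x)=\sum_i\sin^2\pi(x_i-x_{0,i})$. The smooth datum $(s^3,0)$ has finite energy whenever $\alpha<1/2$, and (i) applies to it. The datum $(s^{13},0)$ has finite energy when $\alpha=0$, and (ii) applies to it. Moreover, \eqref{eq:flat} defines a $G_\delta$ subset of the nonnegative cone of $L^\gamma$. This subset is dense, since it contains all densities that vanish near $x_0$. So for the isentropic law nonexistence is generic. The exponent $28$ is not optimized. Theorem~\ref{thm:neg} is proved in Appendix~\ref{app:neg}.

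\begin{remark}
The threshold $\alpha=1$ is sharp for the estimate \eqref{eq:moments}. We do not decide existence when $1/2\le\alpha<1$, nor for the isentropic law when $\rho_0$ is bounded away from zero.
\end{remark}

\subsection{Application to stationary solutions}
As in \cite{BFHM19}, a solution on $[0,\infty)$ is called \emph{stationary} if the law of
\[
 \big(\rho(\tau+\cdot),\,u(\tau+\cdot),\,W(\tau+\cdot)-W(\tau)\big)
\]
does not depend on $\tau\ge0$. Its initial value is random.

\begin{theorem}\label{thm:stat}
Assume \eqref{eq:Q}, \eqref{eq:p}, $\bar g_k=0$ for all $k$, and
\begin{equation}\label{eq:range}
 \gamma>2,\qquad\alpha>1,\qquad\frac1\alpha+\frac1\gamma+\frac1{3(\gamma-1)}<1 .
\end{equation}
Then for every $M>0$ the system \eqref{eq:mass}--\eqref{eq:mom} has a stationary dissipative martingale solution with $\bar\rho=M$ and $\bar m=0$.
\end{theorem}

Condition \eqref{eq:range} holds, for example, if $\gamma>2$ and $\alpha\ge6$, or if $\gamma\ge7$ and $\alpha\ge5/4$. The proof is in Section~\ref{sec:stat}.

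\section{Preliminaries}
\subsection{Elements of functional analysis}
On the torus, $\cD=\mu\|\nabla u\|_2^2+(\lambda+\mu/3)\|\dv u\|_2^2$. The mass $M=\bar\rho$ is conserved, and
\[
 \|m\|_q^2\le2\|\rho\|_\gamma\,\cE,\qquad M|\bar u|\le\|m\|_1+\|\rho\|_{6/5}\|u-\bar u\|_6 .
\]
Hence, for fixed $M>0$, a bound on $\sup_t\cE+\int_0^T\cD$ gives bounds on
\begin{equation}\label{eq:basic}
 w(\rho)\in L^\infty_tL^1_x,\qquad m\in L^\infty_tL^q_x,\qquad u\in L^2_tH^1_x,\qquad
 m\otimes u\in L^2_tL^{6q/(q+6)}_x .
\end{equation}
Since $q>6/5$, the last exponent exceeds $1$, and $L^q$ embeds compactly in $H^{-1}$.

Let $\cA f=\nabla\Delta^{-1}(f-\bar f)$ and $\cR_{ij}=\partial_i\cA_j$. The operators $\cR_{ij}=\cR_{ji}$ are symmetric and bounded on $L^r$ for $1<r<\infty$. For a scalar $f$ we write $\cR f$ for the matrix $(\cR_{ij}f)$. For a vector field $v$ we put $(\cR v)_i=\sum_j\cR_{ij}v_j$.

We need two standard facts. The first is a consequence of the div-curl lemma, see \cite{FNP01} and, for the torus, \cite[Appendix A]{BFH18}. The second follows from the commutator lemma of \cite{DL89}.

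\begin{lemma}\label{lem:divcurl}
Let $f_n\rightharpoonup f$ in $L^a$ and $v_n\rightharpoonup v$ in $L^b$, where $a,b<\infty$ and $1/a+1/b=1/r<1$. Then $f_n\cR v_n-(\cR f_n)v_n\rightharpoonup f\cR v-(\cR f)v$ in $L^r$.
\end{lemma}

\begin{lemma}\label{lem:DL}
Let $u\in L^2_tH^1_x$, and suppose that
\begin{equation}\label{eq:transport}
 \partial_tf+\dv(fu)=h,\qquad f\in L^\infty_{t,x}\cap C_w([0,T];L^2),\qquad h\in L^2_{t,x}.
\end{equation}
Then for every $b\in C^1(\RR)$ and every $t$, identity \eqref{eq:ren} holds with $f$ in place of $\rho$ and with the extra term $\int_0^t(b'(f)h,\psi)\,ds$ on the right.
\end{lemma}

All our information on the pressure comes from the next identity. It involves no derivative of $B$.

\begin{lemma}\label{lem:test}
Let $u\in L^2_tH^1_x$, $m\in C_w([0,T];L^q)$, $B\in C([0,T];L^2)$ and $\Pi\in L^1_{t,x}$ satisfy \eqref{eq:weakmom} with $\Pi$ in place of $p(\rho)$. If \eqref{eq:transport} holds, then for $0\le s\le t\le T$,
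\begin{equation}\label{eq:test}
\begin{split}
 \int_s^t(\Pi-\eta\dv u,f-\bar f)
 ={}&\big[(m-B,\cA f)\big]_s^t-\int_s^t(m-B,\cA h)-\int_s^t\big(B,\cR(fu)\big)\\
 &+\int_s^t\big(u,f\cR m-(\cR f)m\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\cA f$. Then $\nabla\varphi=\cR f\in L^\infty_tL^r_x$ for all $r<\infty$, and
\[
 \dv\varphi=f-\bar f\in L^\infty_{t,x},\qquad \partial_t\varphi=\cA h-\cR(fu)\in L^2_tL^6_x .
\]
A spatial mollification of $\varphi$ is absolutely continuous in time. It can therefore be used in \eqref{eq:weakmom}, with the additional term $(m-B,\partial_t\varphi)$. We remove the mollification using $m-B\in L^\infty_tL^{6/5}_x$, $m\otimes u\in L^2_tL^{6q/(q+6)}_x$ and, for the pressure, dominated convergence. Since $\varphi$ is a gradient, $(\SSS(\nabla u),\nabla\varphi)=\eta(\dv u,\dv\varphi)$. Finally, $(m,\cR(fu))=(u,f\cR m)$.
\end{proof}

Fix a smooth concave function $T_1$ with $T_1(z)=z$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. For $k\in\NN$ put
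\[
 T_k(z)=kT_1(z/k),\qquad L_k(z)=z\int_1^z\frac{T_k(s)}{s^2}\,ds .
\]
Then $L_k(z)=z\log z$ for $z\le k$, the function $L_k$ is affine on $[3k,\infty)$, and $zL_k'-L_k=T_k$. Take $b=L_k(\cdot+\delta)$ and $\psi=1$ in \eqref{eq:ren}, and let $\delta\to0$. This gives the first of the relations
\begin{equation}\label{eq:Lk}
 \Big[\int L_k(\rho)\,dx\Big]_s^t=-\int_s^t(T_k(\rho),\dv u),\qquad
 \Big|\int\big(\rho\log\rho-L_k(\rho)\big)dx\Big|\le\delta_k\|\rho\|_\gamma^\gamma .
\end{equation}
The second holds with $\delta_k=\sup_{z\ge k}z^{1-\gamma}\log z$, which tends to zero. In particular, $t\mapsto\int\rho\log\rho\,dx$ has a bound and a modulus of continuity that depend only on the norms in \eqref{eq:basic}.

\subsection{Elements of stochastic analysis}
We use the following special case of the existence theorem for noises that vanish on the vacuum.

\begin{theorem}[{\cite{BH16}, \cite[Section 2]{BFH17}, \cite[Chapter 4]{BFH18}}]\label{thm:BFH}
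Let $\pi\in C^1[0,\infty)$ satisfy \eqref{eq:p}. Let $G_1,\dots,G_N\in C^1(\TT\times\RR;\RR^3)$ be bounded, with $\partial_zG_k$ bounded and $G_k(x,0)=0$. For every $T>0$ and every datum of positive mass and finite energy, there is a dissipative martingale solution on $[0,T]$ for the pressure $\pi$ and the noise $\sum_kG_k(x,\rho)\,dW_k$. This means that Definition~\ref{def:mart} holds with the potential of $\pi$ in place of $P$ and with
\[
 B=\sum_k\int_0^\cdot G_k(x,\rho)\,dW_k,\qquad
 \cI=\frac12\sum_k\int\frac{|G_k(x,\rho)|^2}\rho\,dx,\qquad
 \cM=\sum_k\int_0^\cdot\big(G_k(x,\rho),u\big)\,dW_k .
\]
\end{theorem}

This class of pressures is the one in \cite{BFH17}. Adding a constant to $\pi$, or an affine function to its potential, changes nothing. In \cite[Section 3.1]{BFH17} the martingale $\cM$ is obtained as the limit of the corresponding stochastic integrals along the approximation scheme. The identification of this limit is carried out in \cite[Chapter 4]{BFH18}. It uses the convergence of the densities and momenta, and not the form of the pressure.

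\begin{lemma}[{\cite[Lemma 2.1]{DGT11}}]\label{lem:DGT}
On one probability space, let $W^n$ and $W$ be sequences of independent Brownian motions, each sequence with its own filtration. Let $a^n$ and $a$ be $\ell^2$-valued processes, progressively measurable for the respective filtrations. Suppose that, in probability, $W_k^n\to W_k$ in $C[0,T]$ for each $k$ and $a^n\to a$ in $L^2(0,T;\ell^2)$. Then $\sum_k\int_0^\cdot a^n_k\,dW^n_k\to\sum_k\int_0^\cdot a_k\,dW_k$ in $L^2(0,T)$ in probability.
\end{lemma}

\section{Approximation system}\label{sec:approx}
In Sections \ref{sec:approx}--\ref{sec:stat} we assume $\alpha\ge1$.

\subsection{Outline of the proof}
For $\ep\in[0,1]$ put
\[
 j_\ep(z)=\sqrt{z^2+\ep^2},\qquad p_\ep=p\circ j_\ep,
\]
and let $P_\ep$ be the potential \eqref{eq:P} of $p_\ep$. Let $(\vartheta_n)$ be a sequence of standard mollifiers. Put $g_k^n=\vartheta_n*g_k$ for $k\le n$ and $g_k^n=0$ for $k>n$. Then
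\begin{equation}\label{eq:gn}
 \sum_k|g_k^n|^2\le\|Q\|_\infty,\qquad \sum_k\|g_k^n-g_k\|_2^2\to0 .
\end{equation}
With $\ep_n=1/n$, the $n$-th problem has the pressure $p_{\ep_n}$, the datum $(\rho_0,m_0)$, and the noise coefficients
\[
 G_k^n(x,z)=\frac z{j_{\ep_n}(z)}\,g_k^n(x).
\]
Theorem~\ref{thm:BFH} gives a dissipative martingale solution $(\rho_n,u_n,W^n)$ on $[0,n]$. We mark the associated quantities with the index $n$, and we write $y_n=j_{\ep_n}(\rho_n)$. The proof has three steps.
\begin{itemize}
\item[1.] In Section~\ref{sec:unif} we bound the energy and show that the noise is asymptotically additive.
\item[2.] In Section~\ref{sec:path} we prove a deterministic compactness result for solutions whose drivers converge uniformly in $L^2$.
\item[3.] In Section~\ref{sec:limit} we apply it to almost every path of a Skorokhod representation, and we pass to the limit in the energy inequality.
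\end{itemize}

\subsection{Uniform estimates}\label{sec:unif}

\begin{lemma}\label{lem:P}
We have $1+P_\ep(z)\simeq w(j_\ep(z))$, uniformly in $\ep\in[0,1]$ and $z\ge0$.
\end{lemma}

\begin{proof}
For $s\ge1$ we have $p_\ep'(s)\simeq s^{\gamma-1}$, which settles the case $z\ge1$. Let $z\le1$ and $y=j_\ep(z)$. If $y=0$, both sides are infinite. Otherwise,
\[
 0\le P_\ep(z)=\int_z^1\Big(1-\frac zs\Big)p_\ep'(s)\,ds\le p(\sqrt2)-p(y)\le Cw(y).
\]
The lower bound is clear if $y>1/3$. If $y\le1/3$, restrict the integral to $2y\le s\le3y$. There $1-z/s\ge1/2$ and $s\le j_\ep(s)\le2s$, so $p_\ep'(s)\ge cy^{-1-\alpha}$. Hence $P_\ep(z)\ge cy^{-\alpha}$.
\end{proof}

In particular, \eqref{eq:basic} holds for the approximate problems with $w(y_n)$ in place of $w(\rho)$. By dominated convergence, $\cE_n(0)\to\cE_0$.

\begin{proposition}\label{prop:unif}
Every dissipative martingale solution of \eqref{eq:mass}--\eqref{eq:data} satisfies \eqref{eq:moments}. So do the approximate solutions, uniformly in $n\ge T$. Moreover,
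\begin{equation}\label{eq:Bn}
 \EE\sup_{t\le T}\Big\|B_n(t)-\sum_kg_kW_k^n(t)\Big\|_2^2\to0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\rho_n\le y_n$, and $1/y\le w(y)$ because $\alpha\ge1$. By Lemma~\ref{lem:P},
\begin{equation}\label{eq:supply}
 \cI_n\le\frac{\|Q\|_\infty}2\int\frac{dx}{y_n}\le C(1+\cE_n).
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_k(G_k^n,u_n)^2\le4\,\cI_n\cE_n$. Consider the continuous semimartingale
\[
 Z(t)=1+\cE_n(0)+\int_0^t\cI_n\,ds+\cM_n(t).
\]
By \eqref{eq:EIst}, $1+\cE_n(t)+\int_0^t\cD_n\le Z(t)$. Hence the drift of $Z$ is at most $CZ$, and $d\langle Z\rangle\le CZ^2dt$. Localization, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give $\EE\sup_{t\le T}Z^r\le CZ(0)^r$ for $r\ge2$, and so for $r\ge1$. The same argument applies to a solution of the original problem, with $y_n$ replaced by $\rho$.

Next, $0\le1-\rho_n/y_n\le\min\{1,\ep_n/y_n\}$. By Doob's inequality, the expectation in \eqref{eq:Bn} is at most
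\[
 8T\sum_k\|g_k^n-g_k\|_2^2+8\ep_n\|Q\|_\infty\,\EE\int_0^T\!\!\int\frac{dx}{y_n}\,dt .
\]
This tends to zero by \eqref{eq:gn}, Lemma~\ref{lem:P} and the energy bound.
\end{proof}

\section{Pathwise compactness}\label{sec:path}
This section is deterministic. We allow $\ep_n=0$ and oscillating initial densities, as both are needed for Theorem~\ref{thm:stat}.

\begin{proposition}\label{prop:path}
Let $\ep_n\in[0,1]$ tend to $0$, and let $B_n\to B$ in $C([0,T];L^2)$. Let $(\rho_n,u_n)$ be finite energy solutions of mass $M>0$ for the pressures $p_{\ep_n}$, driven by $B_n$, such that $\sup_t\cE_n+\int_0^T\cD_n$ is bounded. Suppose that
\[
 (\rho_n,m_n)\to(\rho,m)\ \text{ in }C([0,T];H^{-4}),\qquad
 u_n\rightharpoonup u\ \text{ in }L^2_tH^1_x,\qquad
 \int\rho_n\log\rho_n\,dx\to H\ \text{ in }C[0,T].
\]
Put $y_n=j_{\ep_n}(\rho_n)$ and $\Psi=H-\int\rho\log\rho\,dx$. Then:
\begin{itemize}
\item[(i)] $w(y_n)$ is bounded in $L^{1+\theta}_{t,x}$, where $\theta=\frac13-\frac1{2\gamma}>0$;
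\item[(ii)] $\Psi$ is nonnegative and nonincreasing;
\item[(iii)] if $\Psi$ is constant, then $(\rho,u)$ is a finite energy solution for the pressure $p$, driven by $B$. Moreover, $\rho>0$ almost everywhere, and
\[
 \rho_n\to\rho\ \text{ in }L^1_{t,x},\qquad
 \sqrt{\rho_n}\,u_n\to\sqrt\rho\,u\ \text{ in }L^2_{t,x},\qquad
 \cE_n\to\cE\ \text{ in }L^1(0,T).
\]
\end{itemize}
\end{proposition}

By \eqref{eq:basic} and the compact embedding $L^q\subset H^{-1}$, the sequences $\rho_n$ and $m_n$ converge in $C([0,T];H^{-1})$. They also converge in $C_w([0,T];L^\gamma)$ and $C_w([0,T];L^q)$, respectively. Pairing them with $u_n$, we find
\begin{equation}\label{eq:conv}
 m=\rho u,\qquad m_n\otimes u_n\rightharpoonup m\otimes u\quad\text{in }L^2_tL^{6q/(q+6)}_x .
\end{equation}
Since $\rho$, $u$ and $\Psi$ are already fixed, we may pass to subsequences freely in the proof.

\subsection{Pressure estimates}
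Let $\zeta(y)=y^{\theta\gamma}-y^{-\theta\alpha}$. Choose $\zeta_N\in C^1[0,\infty)$ with $\zeta_N(1)=0$, such that $\zeta_N'$ has compact support in $(0,\infty)$ and $0\le\zeta_N'\uparrow\zeta'$. The function $b=\zeta_N\circ j_{\ep_n}$ is admissible in \eqref{eq:ren}, and
\[
 |b(\rho_n)|+|\rho_nb'(\rho_n)|\le Cw(y_n)^\theta .
\]
Apply Lemma~\ref{lem:test} on $[0,T]$ with
\[
 \Pi=p(y_n)-p(1),\qquad f=b(\rho_n),\qquad h=(b(\rho_n)-\rho_nb'(\rho_n))\dv u_n .
\]
The following bounds are uniform in $n$ and $N$. The function $f$ is bounded in $L^\infty_tL^{1/\theta}_x$. Since $1/\theta>3$, the field $\cA f$ is bounded in $L^\infty_{t,x}$. The function $h$ is bounded in $L^2_tL^r_x$ with $1/r=1/2+\theta$. Since
\[
 \frac1q+\frac16+\theta=1,
\]
both $\cA h$ and $fu_n$ are bounded in $L^2_tL^{q'}_x$, where $q'>2$ is the conjugate exponent of $q$. The last integrand in \eqref{eq:test} is at most $C\|u_n\|_6\|f\|_{1/\theta}\|m_n\|_q$. So the right side of \eqref{eq:test} is bounded. On the left, the terms containing $\dv u_n$ or $\bar f$ are bounded as well. Therefore
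\[
 \int_0^T\!\!\int\big(p(y_n)-p(1)\big)\zeta_N(y_n)\,dx\,dt\le C .
\]
The integrand is nonnegative and increases with $N$. Since $w^{1+\theta}\le C+C(p-p(1))\zeta$, monotone convergence proves (i).

\subsection{Strong convergence of the densities}
We adapt Feireisl's argument \cite{Fei01,FNP01}. We write it in terms of covariances, as is also done in \cite{LZ26}.

\medskip\noindent\emph{Step 1. The effective viscous flux.}
We have $|y_n-\rho_n|\le\ep_n$. By (i), along a subsequence, $y_n$ and $\rho_n$ generate the same Young measure $\nu=\nu_{t,x}$, and each $\nu_{t,x}$ is a probability measure on the open interval $(0,\infty)$. Moreover, $F(y_n)\rightharpoonup\langle\nu,F\rangle$ in $L^1_{t,x}$ for every continuous $F$ with $|F|\le Cw$. In particular, $\rho=\langle\nu,z\rangle>0$ almost everywhere. By \eqref{eq:conv}, the limit satisfies \eqref{eq:weakmom} with the pressure $\Pi=\langle\nu,p\rangle$.

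Fix $k$. By \eqref{eq:ren} and the Arzel\`a--Ascoli theorem we may assume that
\begin{gather*}
 T_k(\rho_n)\to f_k=\langle\nu,T_k\rangle\quad\text{in }C_w([0,T];L^r)\text{ for all }r<\infty,\\
 \big(T_k(\rho_n)-\rho_nT_k'(\rho_n)\big)\dv u_n\rightharpoonup h_k\quad\text{in }L^2_{t,x}.
\end{gather*}
As in \eqref{eq:conv}, $T_k(\rho_n)u_n\rightharpoonup f_ku$ in $L^2_{t,x}$. Hence $\partial_tf_k+\dv(f_ku)=h_k$.

Write \eqref{eq:test} for the $n$-th solution with $f=T_k(\rho_n)$, and for the limit with $f=f_k$. We compare the four terms on the right. The first converges because $\cA T_k(\rho_n)\to\cA f_k$ uniformly on $\TT$ at each time. The second converges because $m_n-B_n$ converges in $C([0,T];H^{-1})$ and $\cA$ maps $L^2$ to $H^1$. The third converges because $B_n\to B$ strongly. For the fourth, Lemma~\ref{lem:divcurl} shows that
\[
 T_k(\rho_n)\cR m_n-(\cR T_k(\rho_n))m_n\rightharpoonup f_k\cR m-(\cR f_k)m
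\]
at each time in some $L^r$ with $r>6/5$, with a uniform bound. The convergence is thus strong in $L^2_tH^{-1}_x$, and it can be paired with $u_n$. Finally, the spatial means of $T_k(\rho_n)$ converge uniformly in time. We conclude that, for all $s\le t$,
\begin{equation}\label{eq:flux}
 \Lambda_k(s,t):=\lim_n\int_s^t\big(T_k(\rho_n)-f_k,\dv u_n\big)
 =\frac1\eta\int_s^t\!\!\int\big(\langle\nu,pT_k\rangle-\langle\nu,p\rangle\langle\nu,T_k\rangle\big).
\end{equation}

\medskip\noindent\emph{Step 2. A bound on the oscillations.}
The last integrand equals
\[
 \frac12\iint\big(p(z)-p(z')\big)\big(T_k(z)-T_k(z')\big)\,d\nu(z)\,d\nu(z').
\]
We have $p'(z)\ge cz^{\gamma-1}$ on $(0,\infty)$, so $|p(z)-p(z')|\ge c|z-z'|^\gamma$. Also $T_k$ is nondecreasing and $1$-Lipschitz. Jensen's inequality now gives
\begin{equation}\label{eq:Vk}
 \Lambda_k(s,t)\ge cV_k(s,t),\qquad
 V_k(s,t):=\int_s^t\!\!\int\langle\nu,|T_k-f_k|^{\gamma+1}\rangle
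 =\lim_n\int_s^t\!\!\int|T_k(\rho_n)-f_k|^{\gamma+1}.
\end{equation}
By H\"older's inequality, $\Lambda_k\le CV_k^{1/(\gamma+1)}$. Hence $V_k(0,T)\le C$ uniformly in $k$. Since $f_k\to\rho$ almost everywhere, Fatou's lemma yields
\begin{equation}\label{eq:V}
 V(s,t):=\int_s^t\!\!\int\langle\nu,|z-\rho|^{\gamma+1}\rangle\le\liminf_kV_k(s,t)\le C .
\end{equation}
In particular, $|T_k(\rho)-f_k|\le\langle\nu,|z-\rho|\rangle\in L^2_{t,x}$. By dominated convergence,
\begin{equation}\label{eq:Tf}
 T_k(\rho)-f_k\to0\quad\text{in }L^2_{t,x}.
\end{equation}

\medskip\noindent\emph{Step 3. The limit is renormalized.}
For affine $b$, identity \eqref{eq:ren} passes to the limit directly. Let $b'$ be supported in $[0,R]$, and put $O_k=\{f_k\le R\}\subset(0,T)\times\TT$. We have
\[
 0\le T_k(z)-zT_k'(z)\le T_k(z)\mathbf 1_{z\ge k}\le k^{(1-\gamma)/2}\,T_k(z)^{(\gamma+1)/2}.
\]
By weak lower semicontinuity and the Cauchy--Schwarz inequality,
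\[
 \|b'(f_k)h_k\|_{L^1_{t,x}}\le C\|h_k\|_{L^1(O_k)}
 \le Ck^{(1-\gamma)/2}\big(V_k(0,T)+TR^{\gamma+1}\big)^{1/2}\to0 .
\]
Also $\sup_t\|f_k(t)-\rho(t)\|_1\le Ck^{1-\gamma}$, because $0\le z-T_k(z)\le k^{1-\gamma}z^\gamma$. We apply Lemma~\ref{lem:DL} to $f_k$ and let $k\to\infty$. This proves \eqref{eq:ren} for $(\rho,u)$ and every $t$.

\medskip\noindent\emph{Step 4. Conclusion.}
We may now use \eqref{eq:Lk} for both $\rho_n$ and $\rho$. Subtracting and letting $n\to\infty$, we get
\[
 \Psi(t)-\Psi(s)=-\Lambda_k(s,t)+\int_s^t\big(T_k(\rho)-f_k,\dv u\big)+O(\delta_k).
\]
By \eqref{eq:Vk}--\eqref{eq:Tf}, it follows that $\Psi(t)-\Psi(s)\le-cV(s,t)$. Convexity of $z\log z$ gives $\Psi\ge0$. This proves (ii).

If $\Psi$ is constant, then $V(0,T)=0$. So $\nu=\delta_\rho$, $\Pi=p(\rho)$ and $\rho_n\to\rho$ in $L^1_{t,x}$. By (i), Lemma~\ref{lem:P} and Vitali's theorem, $P_{\ep_n}(\rho_n)\to P(\rho)$ in $L^1_{t,x}$. The sequence $\sqrt{\rho_n}u_n$ converges weakly to $\sqrt\rho u$ in $L^2_{t,x}$, and the norms converge by \eqref{eq:conv}. Hence it converges strongly, and $\cE_n\to\cE$ in $L^1(0,T)$. Thus $\cE$ is essentially bounded, and by weak lower semicontinuity it is bounded on all of $[0,T]$. This proves (iii). \qed

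\section{Limit passage}\label{sec:limit}
\subsection{Asymptotic limit}\label{sec:asym}
We treat two kinds of sequences $(\rho_n,u_n,W^n)$ on $[0,n]$ together:
\begin{itemize}
\item[(A)] the approximate solutions of Section~\ref{sec:approx};
\item[(B)] weak martingale solutions of \eqref{eq:mass}--\eqref{eq:mom} with a fixed mass $M>0$ that satisfy \eqref{eq:EI} for all $0\le\phi\in C_c^\infty(0,n)$. Here we put $\ep_n=0$ and $g^n_k=g_k$.
\end{itemize}
We assume that, for each $L\in\NN$, the random variables
\begin{equation}\label{eq:K}
 K_{n,L}=\sup_{t\le L\wedge n}\cE_n(t)+\int_0^{L\wedge n}\cD_n\,dt,\qquad n\in\NN,
\end{equation}
are tight. In case (A) this holds by Proposition~\ref{prop:unif}. Put $U_n(t)=\int_0^tu_n\,ds$ and $H_n=\int\rho_n\log\rho_n\,dx$. Consider the continuous process
\[
 X_n=(\rho_n,m_n,U_n,B_n,H_n,W^n),
\]
kept constant after time $n$. Its paths lie in the Polish space
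\[
 \mathscr X=C\big([0,\infty);H^{-4}\times H^{-4}\times L^2\times L^2\times\RR\times\RR^\NN\big),
\]
with the topology of locally uniform convergence.

The laws of $X_n$ are tight. Indeed, by \eqref{eq:Bn}, which is trivial in case (B), the pair $(B_n,W^n)$ converges in law to $(\sum_kg_kW_k,W)$. On the event $\{K_{n,L}\le R\}$, the equations and \eqref{eq:basic} bound $\rho_n$ and $m_n-B_n$ in $C^{1/2}([0,L];H^{-3})$, and $U_n$ in $C^{1/2}([0,L];H^1)$. On the same event, $H_n$ is bounded and equicontinuous by \eqref{eq:Lk}. The Arzel\`a--Ascoli theorem gives the claim.

By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and change the probability space so that
\[
 \big(X_n,(K_{n,L})_L\big)\quad\text{converges almost surely in }\mathscr X\times\RR^\NN .
\]
Denote the limit of $X_n$ by $X=(\rho,m,U,B,H,W)$. The relations in Definition~\ref{def:path} and \eqref{eq:K} are Borel conditions on the path, so they hold on the new space. The energy inequalities also hold there, because the joint law of a stochastic integral with its integrand and integrator is determined by the joint law of these two.

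For almost every path and each $L$, the sequence $K_{n,L}$ is bounded. Hence $u_n\rightharpoonup u:=\partial_tU$ in $L^2(0,L;H^1)$, and Proposition~\ref{prop:path} applies on $[0,L]$. In particular, the process
\[
 \Psi=H-\int\rho\log\rho\,dx
\]
is almost surely nonnegative and nonincreasing on $[0,\infty)$.

\begin{proposition}\label{prop:limit}
If $\Psi$ is almost surely constant in time, then $(\rho,u,W)$ is a weak martingale solution on $[0,\infty)$. It satisfies \eqref{eq:EI} for nonnegative $\phi$ with compact support in $(0,\infty)$. In case (A) it is dissipative.
\end{proposition}

\begin{proof}
The increments of $W^n$ after time $t$ are independent of $X_n|_{[0,t]}$, and independence is preserved by convergence in law. So the $W_k$ are independent Brownian motions for the usual augmentation of the filtration generated by $X$. Left difference quotients of $U$ give a progressively measurable version of $u$. We have $B=\sum_kg_kW_k$. By Proposition~\ref{prop:path}(iii), the limit is a weak martingale solution.

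It remains to treat the energy inequality. Fix $T$ and define the $\ell^2$-valued functions
\[
 F_n=\Big(\frac{\sqrt{\rho_n}}{y_n}\,g_k^n\Big)_{k\ge1},\qquad F=\Big(\frac{g_k}{\sqrt\rho}\Big)_{k\ge1}.
\]
Then $\cI_n=\frac12\int|F_n|^2dx$, and the integrand of $\cM_n$ is $a_k^n=(F_{n,k},\sqrt{\rho_n}u_n)$. The same formulas hold for the limit.

Almost surely, $F_n\to F$ in measure on $(0,T)\times\TT$. This follows from \eqref{eq:gn}, the convergence of $\rho_n$, and $\rho>0$. Moreover, $|F_n|^2\le\|Q\|_\infty w(y_n)$. By Proposition~\ref{prop:path}(i) and Vitali's theorem, $F_n\to F$ in $L^2_{t,x}$. Hence $\cI_n\to\cI$ in $L^1(0,T)$.

Both $F_n$ and $\sqrt{\rho_n}u_n$ converge in $L^2_{t,x}$ and are bounded in $L^\infty_tL^2_x$. Therefore $a^n\to((g_k,u))_k$ in $L^2(0,T;\ell^2)$ almost surely. By Lemma~\ref{lem:DGT}, along a further subsequence, $\cM_n\to\cM$ in $L^2(0,T)$ almost surely.

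We write $\int\phi\,d\cM_n=-\int\phi'\cM_n\,dt$. Since $\cE_n\to\cE$ in $L^1(0,T)$ and $\int\phi\,\cD\,dt$ is weakly lower semicontinuous, we can pass to the limit in \eqref{eq:EI} when $\phi$ vanishes near $0$. In case (A) we also have $\cE_n(0)\to\cE_0=\cE(0)$, so all test functions are allowed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
In case (A) we have $(\rho_n,m_n)(0)=(\rho_0,m_0)$ for all $n$. Hence the limit satisfies \eqref{eq:data}, and $\Psi(0)=0$. Since $\Psi$ is nonnegative and nonincreasing, it vanishes identically. Proposition~\ref{prop:limit} gives a dissipative martingale solution on $[0,\infty)$. Estimate \eqref{eq:moments} is part of Proposition~\ref{prop:unif}. \qed

\section{Stationary solutions}\label{sec:stat}
We prove Theorem~\ref{thm:stat} by averaging time shifts. The use of a pressure estimate to bound the energy for large times goes back to \cite{FP01}. The idea of deriving compactness of the density from stationarity is taken from \cite{BFHM19}.

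Let $(\rho,u,W)$ be a solution from Theorem~\ref{thm:main} with $\rho_0=M$ and $m_0=0$. Since $\bar g_k=0$, we have $\bar m=0$ at all times. Constants may now depend on $M$, but not on time. Put
\[
 \sigma=1-\frac1\gamma>\frac12,\qquad\kappa_0=\frac1{3(\gamma-1)} .
\]
By \eqref{eq:range}, we can fix $\kappa>\kappa_0$ such that $\beta:=\sigma-\kappa>1/\alpha$.

\subsection{Uniform estimates}
Fix $b\in C^1[0,\infty)$ that is strictly increasing on $[0,4M]$ and constant afterwards. Define
\[
 \cC(\rho)=\Big(p(\rho),\,b(\rho)-\int b(\rho)\,dx\Big)
 =\frac12\iint\big(p(\rho(x))-p(\rho(x'))\big)\big(b(\rho(x))-b(\rho(x'))\big)\,dx\,dx' .
\]
The last integrand is nonnegative.

\begin{lemma}\label{lem:coercive}
If $\bar\rho=M$ and $w(\rho)\in L^1$, then $\big(\int w(\rho)\,dx\big)^\sigma\le C(1+\cC(\rho))$.
\end{lemma}

\begin{proof}
The set $\{\rho\le2M\}$ has measure at least $1/2$. Restricting the double integral to $\{\rho\ge4M\}\times\{\rho\le2M\}$, we obtain $\|\rho\|_\gamma^\gamma\le C(1+\cC)$.

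Let $O=\{\rho\ge M/2\}$. Then $M/2\le\int_O\rho\,dx\le\|\rho\|_\gamma|O|^{\sigma}$, so $|O|^{-1}\le C(1+\cC)^{1/(\gamma-1)}$. Restricting the double integral to $O\times\{\rho\le M/4\}$, we obtain $|O|\int_{\{\rho\le M/4\}}\rho^{-\alpha}dx\le C\,\cC$. Hence $\int\rho^{-\alpha}dx\le C(1+\cC)^{\gamma/(\gamma-1)}$, and $\gamma/(\gamma-1)=1/\sigma$.
\end{proof}

For integers $i\ge0$ put
\[
 e_i=1+\sup_{[i,i+1]}\cE,\qquad d_i=\int_i^{i+1}\cD\,dt .
\]
All moments of these variables are finite by \eqref{eq:moments}.

\begin{proposition}\label{prop:average}
For all $N\ge0$ we have $\sum_{i=0}^N\EE(e_i^\beta+d_i)\le C(N+1)$.
\end{proposition}

\begin{proof}
We first work on $[i,i+1]$. Interpolation between $L^1$ and $L^\gamma$ gives
\[
 \|\rho\|_r\le Ce_i^{(1-1/r)/(\gamma-1)},\qquad1\le r\le\gamma .
\]
Put $v=u-\bar u$, so that $\|v\|_6\le C\cD^{1/2}$. Since $\bar m=0$, we have $M\bar u=-\int\rho v\,dx$ and $\int\rho|u|^2dx\le\int\rho|v|^2dx$. Therefore
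\begin{equation}\label{eq:kin}
 \|u\|_2^2+\int\rho|u|^2dx\le Ce_i^{\kappa_0}\cD .
\end{equation}
For $r>6/5$ close enough to $6/5$, it follows that
\[
 \|m\|_r\le\|\rho\|_{r/(2-r)}^{1/2}\|\sqrt\rho u\|_2\le Ce_i^\kappa\cD^{1/2}.
\]

Apply Lemma~\ref{lem:test} on $[i,i+1]$ with $f=b(\rho)$ and with the driver $B-B(i)$. Here $\|f\|_\infty+\|\cA f\|_\infty\le C$ and $\|\cA h\|_6\le C\cD^{1/2}$. Also $\|m\|_1\le Ce_i^{1/2}$. By the symmetry of $\cR_{ij}$, the field $f\cR m-(\cR f)m$ has mean zero. So $u$ can be replaced by $v$ in the last term of \eqref{eq:test}, whose integrand is then at most $C\|v\|_6\|m\|_r$. With $n_i=\sup_{[i,i+1]}\|B-B(i)\|_2^2$, we obtain
\[
 \int_i^{i+1}\cC(\rho)\,dt\le C\big(e_i^{1/2}+e_i^\kappa d_i+n_i\big).
\]
Lemma~\ref{lem:coercive} bounds the potential energy, and \eqref{eq:kin} bounds the kinetic energy. Hence
\begin{equation}\label{eq:unit}
 \int_i^{i+1}(1+\cE)^\sigma dt\le C\big(e_i^{1/2}+e_i^\kappa d_i+n_i\big).
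\end{equation}

Let $o_i$ be the oscillation of $\cM$ on $[i,i+2]$. By \eqref{eq:EIst}, the bound $\cI\le C(1+\cE)$ and Gronwall's lemma,
\[
 e_{i+1}\le C\big(1+\cE(s)+o_i\big)\qquad\text{for almost every }s\in[i,i+1].
\]
Raise this to the power $\sigma$, integrate in $s$ and use \eqref{eq:unit}. Then raise the result to the power $\beta/\sigma<1$. Since $2\sigma>1$ and $\kappa/\sigma+\beta/\sigma=1$, Young's inequality gives
\begin{equation}\label{eq:rec}
 e_{i+1}^\beta\le\tfrac12e_i^\beta+C\big(1+d_i+n_i+o_i^2\big).
\end{equation}

We have $\EE n_i\le C$. Since $(g_k,u)=(g_k,v)$, Doob's inequality gives $\EE o_i^2\le C\,\EE(d_i+d_{i+1})$. Summing \eqref{eq:rec} over $i<N$, we find
\[
 \sum_{i=0}^N\EE e_i^\beta\le C\Big(N+1+\sum_{i=0}^N\EE d_i\Big).
\]
On the other hand, $\cI\le C(\int\rho^{-\alpha}dx)^{1/\alpha}$. Taking expectations in \eqref{eq:EIst} with $s=0$ gives
\[
 \sum_{i=0}^N\EE d_i\le\cE_0+C\sum_{i=0}^N\EE e_i^{1/\alpha}.
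\]
As $1/\alpha<\beta$, the last two estimates and Young's inequality prove the proposition.
\end{proof}

\subsection{Asymptotic limit}
Enlarge the probability space and $\FF_0$ by a variable $\tau_n$ that is uniform on $[0,n]$ and independent of the original stochastic basis. Put
\[
 (\rho_n,u_n,W^n)=\big(\rho(\tau_n+\cdot),\,u(\tau_n+\cdot),\,W(\tau_n+\cdot)-W(\tau_n)\big).
\]
With the filtrations $(\FF_{\tau_n+t})_t$, this is a sequence of kind (B). Since $\beta<1$, Proposition~\ref{prop:average} gives
\[
 \EE K_{n,L}^\beta\le\frac1n\sum_{i=0}^{n-1}\sum_{l=0}^L\EE\big(e_{i+l}^\beta+1+d_{i+l}\big)\le C_L .
\]
So the construction of Section~\ref{sec:asym} applies. From now on $X=(\rho,m,U,B,H,W)$ denotes its limit.

Let time shifts act on $\mathscr X$ by translating $(\rho,m,H)$ and by taking increments of $(U,B,W)$. They are continuous. On a fixed bounded time interval and for large $n$, the shift by $\tau$ changes the law of $X_n$ by at most $2\tau/n$ in total variation. Hence the law of $X$ is invariant under shifts.

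In particular, $\Psi(t)$ and $\Psi(0)$ have the same law. Since $\Psi(t)\le\Psi(0)$, they are equal almost surely. By monotonicity, $\Psi$ is almost surely constant. Proposition~\ref{prop:limit} shows that $(\rho,u,W)$ is a stationary weak martingale solution, and it has $\bar\rho=M$ and $\bar m=0$.

It satisfies \eqref{eq:EI} for test functions supported in $(0,\infty)$. Consequently, the full inequality \eqref{eq:EI} holds with initial time $s$ whenever $s$ is a Lebesgue point of $\cE$. By Fubini's theorem, some deterministic $s>0$ is almost surely such a point. The solution shifted by this $s$ is stationary and dissipative. This proves Theorem~\ref{thm:stat}. \qed

\appendix
\section{Proof of Theorem~\ref{thm:neg}}\label{app:neg}

\subsection{Dissipative solutions}
We prove (i). Suppose that a dissipative solution exists. Then $\rho^{-1/2}\in L^2_{t,x}$ almost surely. The function $b(z)=(z+\delta)^{-1/2}$ can be used in \eqref{eq:ren}: truncate $b'$ at infinity and apply dominated convergence. Since $|b-zb'|\le\frac32z^{-1/2}$, the choice $\psi=1$ gives
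\[
 \int(\rho_0+\delta)^{-1/2}dx\le\int\rho(t)^{-1/2}dx+\frac32\|\rho^{-1/2}\|_{L^2_{t,x}}\|\dv u\|_{L^2_{t,x}} .
\]
The right side is finite for almost every $t$ and does not depend on $\delta$. Letting $\delta\to0$, we get $\rho_0^{-1/2}\in L^1$, a contradiction.

\subsection{Weak solutions}
We prove (ii). The idea is that too little mass reaches a small ball to carry the momentum that the noise puts there. Suppose that a weak martingale solution exists. We write $C_\omega$ for almost surely finite random constants that do not depend on $r$. Let $r\to0$ along a sequence realizing \eqref{eq:flat}.

Choose a nonzero smooth function $0\le\psi\le1$ supported in the unit ball, and put
\[
 \psi_r(x)=\psi\Big(\frac{x-x_0}r\Big),\qquad \varphi=\psi_r^2\,g_k(x_0),\qquad
 \tau=r^{16},\qquad J=\lceil r^{-6}\rceil .
\]
Let $Y(t)=\int\rho(t)\psi_r^2\,dx$. The continuity equation gives $|Y'|\le Cr^{-1}(Y\cE)^{1/2}$. Hence, for $t\le\tau$,
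\begin{equation}\label{eq:small}
 |(m(t),\varphi)|\le C_\omega Y(t)^{1/2}\le C_\omega\big(Y(0)^{1/2}+\tau/r\big)=C_\omega\,o(r^{14}).
\end{equation}
We have $\|\nabla\varphi\|_\infty\le C/r$ and $\|\nabla\varphi\|_2\le Cr^{1/2}$. Moreover, $m\otimes u$ and $p(\rho)$ belong to $L^\infty_tL^1_x$, and $\nabla u\in L^2_{t,x}$. So the integrand on the right of \eqref{eq:weakmom} has norm in $L^1(0,\tau)$ at most
\begin{equation}\label{eq:drift}
 C_\omega\big(\tau/r+(r\tau)^{1/2}\big)\le C_\omega r^{17/2}.
\end{equation}
Let $t_i=i\tau/J$. By \eqref{eq:weakmom}, \eqref{eq:small} and \eqref{eq:drift},
\begin{equation}\label{eq:var}
 \Sigma_r:=\sum_{i=1}^J\big|(B(t_i)-B(t_{i-1}),\varphi)\big|\le C_\omega\,o(r^8)\qquad\text{almost surely}.
\end{equation}

On the other hand, $(B,\varphi)$ is a Brownian motion with variance $\sum_l(g_l,\varphi)^2\ge(g_k,\varphi)^2\ge cr^6$ per unit time, for small $r$. By the weak law of large numbers,
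\[
 \Sigma_r\ge cr^3(\tau J)^{1/2}\ge cr^8
\]
with probability tending to one. This contradicts \eqref{eq:var}.

\subsection{Failure of the energy estimate}
We prove (iii). For $0<\delta<1$ let $\rho=\delta$ and $u=a(t)g_1$, where
\[
 \delta\,da=-4\pi^2\mu\,a\,dt+dW_1,\qquad a(0)=0 .
\]
Both $\dv u$ and $\dv(u\otimes u)$ vanish, so this shear flow solves \eqref{eq:mass}--\eqref{eq:mom}. By It\^o's formula it satisfies \eqref{eq:EI} with equality, and $\cI=1/(4\delta)$. Since $\EE a(t)^2\le1/(8\pi^2\mu\delta)$, its mean kinetic energy is at most $1/(32\pi^2\mu)$. Hence
\[
 \EE\int_0^T\cD\,dt\ge\frac T{4\delta}-\frac1{32\pi^2\mu},\qquad\text{while}\qquad
 1+\cE_0=1+P(\delta)\le C\delta^{-\alpha}.
\]
For $\alpha<1$, this is incompatible with \eqref{eq:moments} as $\delta\to0$. \qed

\end{document}
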